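\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Cone}{\mathfrak{C}}
\newcommand{\AV}{\mathcal{AV}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
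\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Orbit graphs and asymptotic cones]
{Connected components of orbit graphs as asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\orb$ be a nilpotent orbit in $\mathfrak{gl}_{p+q}(\CC)$.
Nishiyama, Trapa and Wachi showed that every connected component of its
orbit graph is the associated graph of an irreducible representation of
$U(p,q)$, parabolically induced from a derived functor module.
We give a short algebraic proof.
A deformation of Jordan blocks exhibits each component as the asymptotic
cone of a single $K$-orbit. Letting the induction parameter tend to
infinity, we identify this cone with an associated variety.
Neither the closure ordering of nilpotent orbits, nor wave front sets, nor
Langlands parameters are needed.
\end{abstract}

\maketitle
\tableofcontents

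\section{Introduction}

Let $G_\RR=U(p,q)$ and $n=p+q$. The corresponding symmetric pair is
$(G,K)=(GL_n,GL_p\times GL_q)$, and we write $\fg=\fk\oplus\fs$ for the
complexified Cartan decomposition.
A nilpotent $G$-orbit $\orb$ meets $\fs$ in finitely many $K$-orbits, all
of dimension $d=\frac12\dim\orb$.
These are the vertices of the \emph{orbit graph} $\Gamma_K(\orb)$. Two of
them are joined if their closures share a $K$-orbit of dimension $d-1$.
The associated variety $\AV(X)$ of an irreducible Harish-Chandra module $X$
is the union of the closures of some vertices of one such graph. The full
subgraph on these vertices is the \emph{associated graph} $\AV^\Gamma(X)$.

Nishiyama, Trapa and Wachi \cite{NTW} introduced these graphs and
conjectured that $\AV^\Gamma(X)$ is always connected. Their main theorem
goes in the opposite direction.

\begin{theorem}[Theorem \ref{thm:main} below]
Every connected component of $\Gamma_K(\orb)$ is the associated graph of an
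irreducible Harish-Chandra module of $U(p,q)$.
\end{theorem}

Their proof determines all the edges from Ohta's list of covering relations
\cite{Oht91}, and follows the components through an induction which adds
two columns at a time to a signed Young diagram.
This induction is then matched with parabolic induction of representations
in two ways. One uses wave front sets and the theorem of Schmid and Vilonen
\cite{SV00}. The other compares real and cohomological induction through
Langlands parameters \cite[Chapter XI]{KnV95}.

We obtain the theorem, including the description of the modules, from two
statements about the asymptotic cone $\Cone(\,\cdot\,)$.
In \S\ref{sec:graph} we show by linear algebra that the closures of the
orbits in a connected component fill up $\Cone(K(a+e))$ for an explicit
element $a+e\in\fs$, with $a$ hyperbolic and $e$ nilpotent.
The asymptotic cone of an irreducible variety is connected in codimension
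one, so we never have to find an edge.
In \S\ref{sec:modules} we show that, for the real parabolic subgroup
$P_\RR$ defined by $a$, an irreducible module $V$ of its Levi factor and a
generic parameter $c$, the induced module is irreducible and
\begin{equation}\label{eq:intro}
\AV\bigl(\Ind_{P_\RR}^{G_\RR}(V\otimes\chi_c)\bigr)
=\Cone\bigl(K(a+\AV(V))\bigr).
\end{equation}
This is proved directly, with filtered modules.

The modules we use are of the same form as those in \cite{NTW}, and the
method has several antecedents.
Asymptotic cones of orbits are due to Borho and Kraft \cite{BK79}.
Nishiyama \cite{Nis11} showed that $\overline{\orb\cap\fs}$ is the
asymptotic cone of a semisimple $K$-orbit when $\orb$ is even, and asked
whether \eqref{eq:intro} holds for degenerate principal series in general.
For earlier work on associated varieties of induced modules see
\cite{BB99}.
The deformation in \S\ref{subsec:deform} is close to Bulois's description
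of the sheets of symmetric pairs of type AIII \cite{Bul11}.
Generic irreducibility is known; Renard \cite{Ren23} derives it from
Kazhdan--Lusztig--Vogan theory. The limit in our elementary proof of it is
the contraction to the Cartan motion group which underlies Mackey's analogy
\cite{Mac75}.
The device of giving the parameter degree one is borrowed from the work of
Kashiwara \cite{Kas76} and Ginzburg \cite{Gin86} on $\mathcal D[s]f^s$.

\section{Preliminaries}

We identify $\fg$ with its dual by the trace form, and write $Ky$ for the
adjoint orbit of $y$. We use three standard facts, valid for any real form
of a connected reductive group.

\begin{enumerate}
\item[(F1)]
We have $\dim Ky=\frac12\dim Gy$ for every $y\in\fs$. Semisimple $K$-orbits
in $\fs$ are closed, and there are finitely many nilpotent ones
\cite{KR71}.
\item[(F2)]
If $X$ is an irreducible Harish-Chandra module, then $\AV(X)$ consists of
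nilpotent elements and is equidimensional, and $U(\fg)/\Ann X$ has
Gelfand--Kirillov dimension $2\dim\AV(X)$.
See \cite[Theorem 8.4]{Vog91} and, for Gabber's equidimensionality theorem,
\cite[Appendix IV]{Bjo93}. These facts already enter the definition of
$\AV^\Gamma(X)$.
\item[(F3)]
Each $\theta$-stable parabolic subalgebra $\fq$, with nilradical $\fu$,
gives an irreducible derived functor module $A_\fq$ with
$\AV(A_\fq)=K(\fu\cap\fs)$. The module $A_\fg$ is trivial.
See \cite{KnV95} and \cite[Introduction]{Tra05}. (In some conventions this
module is labeled by the opposite of $\fq$.)
\end{enumerate}

Let $Y\subset\fs$ be a subvariety of pure dimension $d$. Let $\widehat Y$
be the closure of $\{(ty,t)\mid y\in Y,\ t\neq0\}$ in $\fs\times\CC$.
The \emph{asymptotic cone} of $Y$ is
\[
\Cone(Y)=\{y\in\fs\mid(y,0)\in\widehat Y\}.
\]
It depends only on $\overline Y$, and it has pure dimension $d$ by the
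principal ideal theorem. The following lemma is classical.

\begin{lemma}\label{lem:connected}
If $Y$ is irreducible, any two irreducible components of $\Cone(Y)$ are
linked by a chain of components in which consecutive members meet in
dimension $d-1$.
\end{lemma}

\begin{proof}
All components contain $0$, which settles the case $d\le1$. Let $d\ge2$.
Then $\Cone(Y)$ is the cone over the section $D$ of the projective closure
of $Y$ by the hyperplane at infinity. By Bertini's theorem, a general linear
subspace $\Lambda$ of codimension $d-2$ cuts this closure in an irreducible
surface. So $D\cap\Lambda$ is connected, by
\cite[Corollary III.7.9]{Har77} applied to the normalization of the
surface. Now $\Lambda$ meets every component of $D$, and misses each
intersection of two components which has dimension less than $d-2$.
\end{proof}

\section{Geometric description of connected components}\label{sec:graph}

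Write $\CC^n=E^+\oplus E^-$, so that $K=GL(E^+)\times GL(E^-)$ and $\fs$
consists of the matrices which interchange $E^+$ and $E^-$. The Hermitian
matrices in $\fs$ form $\fs_\RR$. For $x\in\fs$ and $k\ge0$ put
\[
r_k^\pm(x)=\dim x^kE^\pm,\qquad\text{so that}\quad
\rank x^k=r_k^+(x)+r_k^-(x).
\]
If $x$ is nilpotent, $\CC^n$ is a direct sum of \emph{rows}
$\CC[z]/(z^k)$. On a row, $x$ acts by $z$, and the vectors
$1,z,\dots,z^{k-1}$ lie alternately in the two spaces $E^\pm$.
These are the rows of the signed Young diagram, which classifies $Kx$.
There are $r_{k-1}^\pm(x)-r_k^\mp(x)$ rows of length at least $k$ which
begin with the sign $\pm$. Hence the numbers $r_k^\pm(x)$ determine $Kx$.

Fix a nilpotent orbit $\orb$ of Jordan type $\lambda$, and put
$d=\frac12\dim\orb$. Let $k_1<\dots<k_m$ be the distinct parts of
$\lambda$, and $k_0=0$. For any $y\in\fs$ we keep only the ranks indexed by
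these parts:
\[
\rho(y)=\bigl(r_{k_j}^+(y),\,r_{k_j}^-(y)\bigr)_{1\le j\le m}.
\]
Such vectors are compared entry by entry.

\begin{theorem}\label{thm:graph}
Let $x\in\orb\cap\fs$.
\begin{enumerate}
\item The connected component of $Kx$ in $\Gamma_K(\orb)$ has vertex set
\[
Z(x)=\{Ky\subset\orb\cap\fs\mid\rho(y)=\rho(x)\}.
\]
\item There are $a\in\fs_\RR$ and a nilpotent $e\in\fs$, with $ae=ea=0$,
such that $\Cone(K(a+e))$ is the union of the closures of the orbits in
$Z(x)$.
\item If $\Gamma_K(\orb)$ is connected, we can take $e=0$.
\end{enumerate}
\end{theorem}

\subsection{A formula for codimension}

\begin{lemma}\label{lem:codim}
Let $x\in\orb\cap\fs$ and $y\in\fs$ satisfy $\rho(y)\le\rho(x)$. Then $y$
is nilpotent. If $\dim Ky\ge d-1$, then $\rho(y)=\rho(x)$. If $\dim Ky=d$,
then also $y\in\orb$.
\end{lemma}

\begin{proof}
Since $x^{k_m}=0$, we have $y^{k_m}=0$. Put
$\delta_k=\rank x^k-\rank y^k$. If $\mu_k$ is the length of the $k$-th
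column of $\lambda$, the $k$-th column of the diagram of $y$ has length
$\mu_k+\delta_k-\delta_{k-1}$. The centralizer of a nilpotent matrix has
dimension equal to the sum of the squares of the column lengths. So (F1)
and summation by parts give
\[
d-\dim Ky=\sum_{k\ge1}(\mu_k-\mu_{k+1})\,\delta_k
+\frac12\sum_{k\ge1}(\delta_k-\delta_{k-1})^2 .
\]
Here $\mu_k-\mu_{k+1}$ is the multiplicity of $k$ in $\lambda$. Hence the
first term is nonnegative, and is at least $1$ if $\rho(y)\neq\rho(x)$.
Since $\delta_0=\delta_n=0$, the second term is at least $1$ unless all
$\delta_k$ vanish, that is, unless $y\in\orb$. Thus $y\notin\orb$ forces
$d-\dim Ky\ge1$, and $\rho(y)\ne\rho(x)$ forces $d-\dim Ky\ge2$.
\end{proof}

\subsection{Deformation of rows}\label{subsec:deform}

For $1\le j\le m$ choose a monic polynomial $\gamma_j(z)$ of degree
$k_j-k_{j-1}$ whose roots are real, simple and symmetric about $0$. We
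require that no two $\gamma_j$ share a nonzero root. Note that
$\gamma_j(0)=0$ exactly when $k_j-k_{j-1}$ is odd. For $k=k_j$, where
$0\le j\le m$, put
\[
f_k=\gamma_1\cdots\gamma_j,\qquad f_{k,t}(z)=t^kf_k(z/t),\qquad
f_{k,0}(z)=z^k .
\]
For each $t$, the polynomial $f_{k,t}$ is even or odd according as $k$ is,
and it divides $f_{l,t}$ when $k\le l$.

Given $x\in\orb\cap\fs$, replace each row $\CC[z]/(z^k)$ by
$\CC[z]/(f_{k,t})$, keeping the basis $1,z,\dots,z^{k-1}$ and its signs.
Multiplication by $z$ is now an element $x_t\in\fs$ which depends
polynomially on $t$, with $x_0=x$. Rescaling $z$ shows that
$x_t\in K(tx_1)$ for $t\ne0$. Therefore
\begin{equation}\label{eq:incone}
x\in\Cone(Kx_1).
\end{equation}

\begin{lemma}\label{lem:deform}
Let $x\in\orb\cap\fs$.
\begin{enumerate}
\item $\dim Kx_1=d$.
\item Every $y\in\Cone(Kx_1)$ satisfies $\rho(y)\le\rho(x)$.
\item The orbit $Kx_1$ depends only on $\rho(x)$. It contains an element
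$a+e$ with $a\in\fs_\RR$, $e\in\fs$ nilpotent, and $ae=ea=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By divisibility, the $\CC[z]$-homomorphisms between deformed rows of
lengths $k$ and $l$ form a space of dimension $\min(k,l)$ for every $t$.
So $\dim Gx_t$ is constant, and (F1) applies.

(2) Let $k=k_j$. The operator $f_{k,t}(x_t)$ kills the rows of length
$l\le k$. On a row of length $l>k$, it sends $1,z,\dots,z^{l-k-1}$ to a
basis of its image. Hence
\begin{equation}\label{eq:rank}
\dim f_{k,t}(x_t)E^\pm=r_k^\pm(x)\qquad\text{for all }t .
\end{equation}
The condition $\dim f_{k,t}(y)E^\pm\le r_k^\pm(x)$ on $(y,t)$ is closed and
$K$-invariant, so it holds on $\widehat{Kx_1}$. Now set $t=0$.

(3) Let $E_0$ be the generalized kernel of $x_1$, and $e=x_1|_{E_0}$.
The nonzero roots of $f_k$ are simple. So $x_1$ is the direct sum of $e$
and of blocks
$\left(\begin{smallmatrix}0&\alpha\\ \alpha&0\end{smallmatrix}\right)$,
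each acting on one vector of $E^+$ and one of $E^-$. A row of length $k$
contributes one block for each root $\alpha>0$ of $f_k$, whatever its
signs. After a change of basis by $K$, the blocks add up to an element
$a\in\fs_\RR$. This gives the second assertion.

It remains to recover the signed Young diagram of $e$ from $\rho(x)$.
For $k=k_j$, write $f_k(z)=z^{k'}h(z^2)$ with $h(0)\ne0$.
By \eqref{eq:rank} with $t=1$,
\[
r_k^\pm(x)=r_{k'}^\pm(e)+\#\{\text{blocks with }f_k(\alpha)\neq0\},
\]
where $r^\pm_{k'}(e)$ is computed on $E_0$. The last term does not depend
on $x$. As $j$ runs from $0$ to $m$, the exponent $k'$ starts at $0$,
increases in steps of at most one, and ends with $e^{k'}=0$. So $\rho(x)$
determines every $r_i^\pm(e)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}

The cone $\Cone(Kx_1)$ is $K$-stable and has pure dimension $d$. By Lemmas
\ref{lem:deform}~(2) and \ref{lem:codim}, it is a finite union of nilpotent
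orbits, and those of dimension $d$ belong to $Z(x)$. Conversely, if
$Ky\in Z(x)$, then $y\in\Cone(Ky_1)=\Cone(Kx_1)$ by \eqref{eq:incone} and
Lemma \ref{lem:deform}~(3). This proves (2).

Since $Kx_1$ is irreducible, $Z(x)$ is connected by Lemma
\ref{lem:connected}. If an orbit $Ky$ of dimension $d-1$ lies in the
closures of two vertices $Kx'$ and $Kx''$, then semicontinuity of rank and
Lemma \ref{lem:codim} give $\rho(x')=\rho(y)=\rho(x'')$. So no edge leaves
$Z(x)$. This proves (1).

For (3), suppose $e\neq0$. Then $z^2$ divides $f_{k_m}$, so at least two of
the differences $k_j-k_{j-1}$ are odd. For the second such $j$, the part
$k_{j-1}$ is odd and $k_j$ is even. Reversing the signs in one row of
length $k_j$ preserves the signature $(p,q)$ and changes $r^+_{k_{j-1}}$ by
one. By (1), the graph is disconnected. \qed

\begin{example}
Let $\lambda=(4,3,3,1,1)$ and $(p,q)=(6,6)$. We may take $f_1=z$,
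$f_3=z(z^2-1)$ and $f_4=z^2(z^2-1)$. Then $e$ has shape $(2,1^4)$ and
signature $(3,3)$. The two signed Young diagrams of this kind correspond to
the two components found in \cite{NTW}.
\end{example}

\section{Associated varieties of induced modules}\label{sec:modules}

We can now state the result in full.

\begin{theorem}[{\cite[Theorem 6.1]{NTW}}]\label{thm:main}
Let $\orb$ be a nilpotent $G$-orbit and $Z$ a connected component of
$\Gamma_K(\orb)$. There is an irreducible Harish-Chandra module $X$ of
$U(p,q)$ with $\AV^\Gamma(X)=Z$. It is induced from a real parabolic
subgroup with Levi factor $U(p',q')\times\prod_iGL_{h_i}(\CC)$, from a
derived functor module of the first factor and characters $|\det|^{\nu_i}$
of the others.

If $\Gamma_K(\orb)$ is connected, $X$ can be taken to be a degenerate
principal series representation, and $\AV(X)=\overline{\orb\cap\fs}$.
\end{theorem}

\subsection{The compact picture}

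Let $a\in\fs_\RR$. The signs of the eigenvalues of $\ad a$ give a
decomposition $\fg=\bar\fn\oplus\fl\oplus\fn$ and a parabolic subgroup
$P_\RR=L_\RR N_\RR$. Let $E_\alpha$ be the eigenspaces of $a$, and
$(p',q')$ the signature of $E_0$. Then
\[
L_\RR\simeq U(p',q')\times\prod_{\alpha>0}GL(E_\alpha).
\]
For $c\in\CC$, the character
$\chi_c=\prod_{\alpha>0}|{\det}_{E_\alpha}|^{2c\alpha}$ has differential
$\xi\mapsto c\tr(a\xi)$. Let $H$ be the centralizer of $a$ in $K$. Then
$K/H\simeq Ka$ is a smooth closed subvariety of $\fs$, of dimension
$\dim\fn$.

Let $V$ be an irreducible $(\fl,H)$-module, and let $I_c$ be the
Harish-Chandra module obtained from $V\otimes\chi_c$ by unnormalized
parabolic induction. All the $I_c$ are realized on the same space
\[
I=\Ind_H^KV=(\CC[K]\otimes V)^H
\]
of regular functions $\varphi\colon K\to V$. It has finite
$K$-multiplicities by Frobenius reciprocity. For $\xi\in\fg$ and $g\in K$,
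write $\Ad(g)^{-1}\xi=\xi'+\xi''+\xi'''$ according to
$\fg=\fk\oplus(\fl\cap\fs)\oplus\fn$. Then $\xi$ acts on $I_c$ by
$D_\xi+c\,\ell_\xi$, where
\begin{equation}\label{eq:action}
\begin{aligned}
(D_\xi\varphi)(g)&=\frac{d}{ds}\varphi\bigl(g\exp(-s\xi')\bigr)\Big|_{s=0}
+\xi''\varphi(g),\\
\ell_\xi(g)&=\tr\bigl(\xi\,\Ad(g)a\bigr).
\end{aligned}
\end{equation}

\subsection{Irreducibility}

\begin{proposition}\label{prop:irr}
The module $I_c$ is irreducible for all but countably many $c$.
\end{proposition}

\begin{proof}
Let $U(\fg)[\nu,\nu^{-1}]$ act on $I_c$ with $\nu=c\neq0$. Consider the
elements whose action on $I$ is a polynomial in $c^{-1}$. The constant
terms of these polynomials form an algebra $\mathcal A$ of operators on
$I$. We first show that $I$ is a simple $\mathcal A$-module.

The algebra $\mathcal A$ contains the action of $\fk$. The elements
$\xi/\nu$ show that it contains the functions $\ell_\xi$, and hence all of
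$\CC[Ka]=\CC[K/H]$. Since $K$ is connected and $K/H$ is affine, an
$\mathcal A$-submodule $I'$ is therefore equal to $\Ind_H^KV'$, where
$V'=\{\varphi(1)\mid\varphi\in I'\}$ is an $H$-submodule of $V$.

Let $\xi\in\fl\cap\fs$. It is orthogonal to the tangent space $[\fk,a]$ of
$Ka$, so $\xi=dQ(a)$ for some $Q\in S(\fs)=\CC[\fs]$ vanishing on $Ka$.
Write $Q$ as an ordered polynomial in a basis $(\xi_i)$ of $\fs$, and
consider the element $\nu\,Q(\xi_1/\nu,\xi_2/\nu,\dots)$. In its action the
coefficient of $c$ is $Q|_{Ka}=0$. The commutators
$[D_{\xi_i},\ell_{\xi_j}]$ are functions, so the constant term is
\[
A=\sum_i\frac{\partial Q}{\partial\xi_i}\Big|_{Ka}D_{\xi_i}+b,
\qquad b\in\CC[K/H].
\]
By \eqref{eq:action}, $(A\varphi)(1)=(\xi+b(1))\varphi(1)$. Thus $V'$ is
stable under $\fl\cap\fs$, so it is $0$ or $V$. This proves simplicity.

An $\mathcal A$-endomorphism of $I$ has an eigenvector in a $K$-isotypic
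component, so it is a scalar. Let $F$ be a finite sum of $K$-isotypic
components, with projection $p_F$. By the Jacobson density theorem,
finitely many operators $p_FA|_F$ with $A\in\mathcal A$ span $\End F$.
They are the constant terms of polynomials in $c^{-1}$ with values in
$p_FU(\fg)|_F$, where $U(\fg)$ acts as on $I_c$. So this space is $\End F$
for all but finitely many $c$. For such $c$, a submodule of $I_c$ meets $F$
in $0$ or in $F$. Now exhaust $I$ by an increasing sequence of such
spaces $F$.
\end{proof}

\subsection{The associated variety}

\begin{proposition}\label{prop:AV}
Put $Y=K(a+\AV(V))$. If $I_c$ is irreducible, then $\AV(I_c)=\Cone(Y)$.
\end{proposition}

\begin{proof}
The map $(g,y)\mapsto\bigl(\Ad(g)a,\,\Ad(g)(a+y)\bigr)$ is a closed
embedding of $K\times_H\AV(V)$ into $\fs\times\fs$. The first coordinate is
the semisimple part of the second. It is a fixed polynomial in the second,
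because the characteristic polynomial is constant. Hence
$Y\simeq K\times_H\AV(V)$ is closed in $\fs$, of pure dimension
\[
d=\dim\fn+\dim\AV(V).
\]

Filter $R=U(\fg)[\nu]$ by giving degree one both to $\fg$ and to the
central variable $\nu$. Then $\gr R=S(\fg)[t]$, where $t$ is the symbol of
$\nu$. The algebra $R$ acts on $I[\nu]$, with $\xi\in\fg$ acting by
$D_\xi+\nu\ell_\xi$.

Choose an $H$-stable good filtration $(V_j)$ of $V$. Filter $I$ by the
subspaces $I^{(j)}=\Ind_H^KV_j$, and $I[\nu]$ by $\sum_i\nu^iI^{(j-i)}$.
Then $I[\nu]$ is a filtered $R$-module, and
\[
\gr(I[\nu])/(t-1)=\Ind_H^K(\gr V)=:\overline I .
\]
This is the space of sections of a coherent sheaf on
$K\times_H(\fl\cap\fs)$ with support $K\times_H\AV(V)$. The derivative in
\eqref{eq:action} does not raise the degree, so $\xi$ acts on $\overline I$
as multiplication by the function $\tr\bigl(\xi\,\Ad(g)(a+y)\bigr)$.
Therefore $\overline I$ is a finitely generated $S(\fg)$-module with
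support $Y$.

Choose finitely many $K$-types whose isotypic components generate
$\overline I$, and let $F$ be the sum of the same components of $I$. Put
\[
M=RF\subset I[\nu],\qquad M_j=\sum_iR_{j-i}(F\cap I^{(i)}),\qquad B=\gr M .
\]
This filtration is good and $K$-stable, so the support $W$ of $B$ is a
closed cone in $\fs\times\CC$. We examine $W$ at $t=1$ and at $t=0$, and
then specialize $\nu$ to $c$.

\smallskip
\emph{Step 1: $W\cap\{t=1\}=Y$.}
The inclusion $M\subset I[\nu]$ induces a map $B/(t-1)B\to\overline I$,
which is surjective by the choice of $F$. For a $K$-type $\tau$ write
$M^\tau=\Hom_K(\tau,M)$, and similarly for the other modules. Then
\[
\dim\bigl(B/(t-1)B\bigr)^\tau=\rank_{\CC[t]}B^\tau
\le\rank_{\CC[\nu]}M^\tau\le\dim I^\tau=\dim\overline I^{\,\tau}.
\]
The first equality holds because $B^\tau$ is graded. The first inequality
holds because elements with independent symbols are independent. So the map
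is an isomorphism, and Step 1 follows.

\smallskip
\emph{Step 2: $\dim(W\cap\{t=0\})\le d$.}
Let $J\subset R$ be the annihilator of $I[\nu]$. The zero set
$\Sigma\subset\fg\times\CC$ of $\gr J$ is $G$-stable and contains $W$.

Since $K$ is connected, Taylor expansion at the identity embeds each $I_c$
in the $V$-valued formal power series on $\bar\fn$. In this noncompact
picture $\fg$ acts by differential operators with polynomial coefficients,
which take values in $U(\fl)$ and are affine in $c$. Thus $R/J$ is a
quotient of a subalgebra of
\[
\mathcal D(\bar\fn)\otimes\bigl(U(\fl)/\Ann V\bigr)\otimes\CC[\nu],
\]
where $\mathcal D(\bar\fn)$ is the Weyl algebra. Comparing
Gelfand--Kirillov dimensions and using (F2), we get $\dim\Sigma\le2d+1$.

The infinitesimal character of $I_c$ is affine in $c$. So a central element
of $U(\fg)$ of degree $j$ acts on $I[\nu]$ by a polynomial in $\nu$ of
degree at most $j$. Taking symbols, we see that every homogeneous invariant
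polynomial of degree $j>0$ agrees on $\Sigma$ with a multiple of $t^j$.
Hence $\Sigma\cap\{t=0\}$ is a union of nilpotent $G$-orbits. Their
dimensions are even, and so at most $2d$. By (F1) they meet $\fs$ in
dimension at most $d$.

\smallskip
\emph{Step 3: specialization.}
The evaluation map $M/(\nu-c)M\to I_c$ is nonzero, hence surjective. It is
bijective, because $M^\tau$ is a free $\CC[\nu]$-module of rank at most
$\dim I^\tau$. The quotient filtration on $I_c$ is good over $U(\fg)$, and
$\gr I_c$ is a quotient of $B/tB$. So $\dim\AV(I_c)\le d$ by Step 2.

Let $B'$ be the quotient of $B$ by its $t$-power torsion. Its support is
the closure of $W\cap\{t\neq0\}$, which is $\widehat Y$ by Step 1. Hence
$B'/tB'$ has support $\Cone(Y)$. By Step 2, $B/tB$ has finite length at the
generic point of any $d$-dimensional irreducible subvariety of $\{t=0\}$.
Lemma \ref{lem:length} in the Appendix, with $\zeta=\nu-c$, shows that
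$\gr I_c$ and $B'/tB'$ have the same length there. So $\AV(I_c)$ and
$\Cone(Y)$ have the same $d$-dimensional components. The latter has pure
dimension $d$, and the former is equidimensional by (F2). Therefore they
coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The inducing module comes from the next lemma, which is due to Barbasch and
Vogan \cite[Theorem 4.2]{BV83}. We include a proof.

\begin{lemma}\label{lem:Aq}
For every nilpotent $e\in\fs$ there is a $\theta$-stable parabolic
subalgebra $\fq$ with $\AV(A_\fq)=\overline{Ke}$. If $e=0$, we can take
$\fq=\fg$.
\end{lemma}

\begin{proof}
Let $\fq$ be the stabilizer of the flag $(\ker e^i)_i$. It is
$\theta$-stable, and $e\in\fu\cap\fs$. Every $y\in\fu\cap\fs$ satisfies
$\ker y^i\supset\ker e^i$, so $r_i^\pm(y)\le r_i^\pm(e)$ for all $i$.
By semicontinuity, equality holds on a dense open subset of $\fu\cap\fs$,
which therefore lies in $Ke$. Now apply (F3).
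\end{proof}

Given $Z$, take $a$ and $e$ from Theorem \ref{thm:graph}. Since $ae=ea=0$,
the element $e$ lies in the complexified Lie algebra of the factor
$U(p',q')$ of $L_\RR$. Apply Lemma \ref{lem:Aq} to this factor, and let $V$
be $A_\fq$, extended trivially to the other factors. Then
$\AV(V)=\overline{He}$. By Propositions \ref{prop:irr} and \ref{prop:AV},
for all but countably many $c$ the module $X=I_c$ is irreducible and
\[
\AV(X)=\Cone\bigl(K(a+e)\bigr)=\bigcup_{Ky\in Z}\overline{Ky}.
\]
Thus $\AV^\Gamma(X)=Z$. If $\Gamma_K(\orb)$ is connected, we take $e=0$.
Then $V$ is trivial, and $X$ is induced from the character $\chi_c$. \qed

\section{Appendix}

Here we verify the equality of lengths used in Step 3. It expresses the
invariance of the Euler characteristic in the spectral sequence of a
filtered complex with two terms.

\begin{lemma}\label{lem:length}
Let $M$ be a module over $R=U(\fg)[\nu]$ with a good filtration, on which
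$\zeta=\nu-c$ is injective. Let $B=\gr M$, and let $B'$ be the quotient of
$B$ by its $t$-power torsion. Let $\len$ denote length after localization
at a fixed prime ideal of $\gr R$. If $\len(B/tB)$ is finite, then
\[
\len\gr(M/\zeta M)=\len(B'/tB').
\]
\end{lemma}

\begin{proof}
Let $T$ be the $t$-power torsion of $B$. The sequence
\[
0\to T/tT\to B/tB\to B'/tB'\to0
\]
is exact. A power of $t$ kills $T$, so $\len T$ is finite and
$\len(T/tT)=\len(\ker t)$. Since $\gr(M/\zeta M)=B/\gr(\zeta M)$, it
suffices to prove
\begin{equation}\label{eq:length}
\len\bigl(\gr(\zeta M)/tB\bigr)=\len(\ker t).
\end{equation}

Put $\Phi(j,i)=\{v\in M_j\mid\zeta v\in M_i\}$. For $r\ge0$, let $T_r$ and
$S_r$ be the graded submodules of $B$ whose parts of degree $j$ are the
images of $\Phi(j,j-r)$ and of $\zeta\Phi(j+r-1,j)$, respectively. Then
\[
\ker t=T_0\supset T_1\supset\cdots,\qquad tB=S_0\subset S_1\subset\cdots .
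\]
The filtrations $\zeta M_j$ and $\zeta M\cap M_j$ of $\zeta M$ are both
good, so each is contained in a shift of the other. As $\zeta$ is
injective, it follows that $T_r=0$ and $S_r=\gr(\zeta M)$ for large $r$.

Finally, $\zeta$ induces an isomorphism $T_r/T_{r+1}\simeq S_{r+1}/S_r$.
Indeed, the left side in degree $j$ and the right side in degree $i=j-r$
are both identified with
\[
\Phi(j,i)\big/\bigl(\Phi(j-1,i)+\Phi(j,i-1)\bigr).
\]
Summing the lengths over $r$ gives \eqref{eq:length}.
\end{proof}

\end{document}
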